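# Sharp convergence rates of the safety function in the partial control of chaotic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The safety function of the partial control method gives, for each point of a region $Q$, the smallest control bound that prevents its escape under a bounded disturbance. It is computed by a recursion whose fast convergence has been observed but not proved. We show that the recursion converges uniformly for every map and every bounded disturbance. In dimension $d$, the error after $k$ iterations is $O(k^{-2/(d+1)})$ whenever the minimum control bound is positive. For almost every control bound, the error decays exponentially if $d=1$ and is $O(k^{-2/(d-1)})$ if $d\ge2$. The polynomial iteration counts are attained, up to a factor depending only on $d$, by Lipschitz piecewise expanding maps with a control smaller than the disturbance. On a one-dimensional grid of $N$ points, most safe sets are found exactly after $O(\log N)$ iterations. Finally, expansion forces exponential convergence for all control bounds on the interval, but not in the plane.

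## I. INTRODUCTION

Many nonlinear systems are chaotic only for a finite time. A trajectory wanders in a region $Q$ of phase space and then leaves for another attractor, which may represent a failure or an extinction [1]. Several methods can prevent this escape [2,3]. Among them, partial control [4,5] is designed for noisy systems, and it often succeeds with a control weaker than the noise. It deals with the scheme

$$
q_{n+1}=f(q_n,\xi_n)+u_n,\qquad |u_n|\le u, \tag{1}
$$

where the control $u_n$ is chosen after the disturbed image $f(q_n,\xi_n)$ has been observed.

Capeáns, Sabuco and Sanjuán [6] introduced the safety function $U_\infty(q)$, the smallest bound $u$ that keeps the trajectory of $q$ in $Q$ forever. If $F(q)$ denotes the set of disturbed images of $q$, their algorithm is

$$
U_0=0,\qquad U_{k+1}(q)=\sup_{y\in F(q)}\ \inf_{p\in Q}\ \max\big(|y-p|,\,U_k(p)\big). \tag{2}
$$

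They report convergence within 15 iterations for several maps, and leave its mathematical conditions open. Later work relies on the same recursion [7], or replaces it with learned approximations [8].

For a fixed $u$, the recursion reduces to the Sculpting Algorithm [4,5], a form of the set iteration of Bertsekas [9]. That iteration converges under continuity and compactness assumptions, with no rate. Das and Yorke [10] described the bifurcations of its limit for piecewise expanding interval maps. For linear systems, Rungger and Tabuada [11] gave a relaxed stopping rule, and Liu and Ozay [12] gave a condition for the exponential convergence of a related inner iteration. The latter argument needs convex sets, whereas the safe sets of chaotic maps have many pieces. To our knowledge, no rate has been published for Eq. (2).

Here we determine the worst-case number of iterations needed for an accuracy $\varepsilon$ in the control bound. Its order is the following.

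| Dimension | Every control bound | Most control bounds |
|---|---|---|
| $d=1$ | $\varepsilon^{-1}$ | $\log(1/\varepsilon)$ |
| $d\ge2$ | $\varepsilon^{-(d+1)/2}$ | $\varepsilon^{-(d-1)/2}$ |

Each entry is an upper bound for all systems, and none can be lowered.

A plain packing argument, like the one used for the scatter dimension of metric spaces [13], would give $\varepsilon^{-d}$. Our gain comes from the width $\sqrt\varepsilon$ of a spherical cap of height $\varepsilon$, a fact long used in convex approximation [14]. The last column exploits monotonicity in the parameter $u$, in the spirit of Struwe's monotonicity trick [15].

## II. A VOLUME APPROACH TO THE CONVERGENCE

We assume that $Q\subset\mathbb R^d$ is nonempty and bounded, and that the sets $F(q)$ are nonempty and lie in a common bounded set. Controls are measured in the Euclidean norm. The map may be discontinuous and the disturbance may depend on the position. The set $Q$ may also be a finite grid, in which case Eq. (2) is exactly the formula of Ref. [6].

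The control needed to stay in a set $S\subset Q$ is

$$
\gamma(S)=\sup_{q\in S}\ \sup_{y\in F(q)}\operatorname{dist}(y,S),\qquad \gamma(\emptyset)=0 .
$$

Any bound above $\gamma(S)$ keeps the trajectories in $S$. Conversely, if a strategy with bound $u$ never lets a trajectory escape, the points that it can visit form a set with $\gamma\le u$. The safety function is therefore

$$
U_\infty(q)=\inf\{\gamma(S): q\in S\subset Q\}. \tag{3}
$$

We take Eq. (3) as its definition, so that $U_k\to U_\infty$ is something to be proved. Induction in Eq. (2) gives $U_k\le U_{k+1}$, and also $U_k\le\gamma(S)$ on every set $S$. Hence $U_k\le U_\infty\le\gamma(Q)$.

For a bound $u>0$, let $S_k(u)=\{q\in Q:U_k(q)<u\}$. These sets decrease with $k$, and all contain the safe set $S_\infty(u)=\{q\in Q:U_\infty(q)<u\}$. Equation (2) shows that

$$
q\in S_{k+1}(u),\ y\in F(q)\quad\Longrightarrow\quad |y-p|<u\ \text{ for some }p\in S_k(u). \tag{4}
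$$

We measure the error in two ways:

$$
E_k(u)=\sup_{q\in S_k(u)}\big(U_\infty(q)-u\big)_+,\qquad 
\bar E_k(u)=\min_{j\le k}\big(\gamma(S_j(u))-u\big)_+ ,
$$

with $E_k(u)=0$ if $S_k(u)$ is empty. The true error $E_k$ is the extra control needed by the points that the algorithm still accepts. The certified error $\bar E_k$ can be evaluated during the computation, and it comes with a set $S_j(u)$ on which to control. By Eq. (3), $E_k\le\bar E_k$.

### A. Computing the volume removed by one iteration

The idea is that an iteration which does not produce an almost safe set must remove a definite volume. We write $|A|$ for the volume of a set and $A^r$ for its open $r$-neighbourhood. The volume of the unit ball of $\mathbb R^d$ is $\kappa_d$, with $\kappa_0=1$.

Fix $u$, abbreviate $S_k=S_k(u)$, and suppose that

$$
\gamma(S_{k+1})>u+\varepsilon,\qquad 0<\varepsilon\le 2r\le u+\varepsilon . \tag{5}
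$$

Then some $q\in S_{k+1}$ has an image $y$ with $\operatorname{dist}(y,S_{k+1})>u+\varepsilon$. By Eq. (4), there is a point $p\in S_k$ with $|y-p|<u$. Move $y$ towards $p$ by the distance $u+\varepsilon-2r$, stopping at $p$ if it is reached. The resulting point $y'$ satisfies

$$
\operatorname{dist}(y',S_{k+1})>2r,\qquad |y'-p|\le 2r-\varepsilon .
$$

The open balls of radius $r$ around $p$ and $y'$ therefore intersect in a lens contained in $S_k^r\setminus S_{k+1}^r$.

This lens consists of two caps of height at least $\varepsilon/2$. At depth $s\le r$, the section of a cap has radius $\sqrt{s(2r-s)}\ge\sqrt{sr}$. The volume of the lens is thus at least $2\kappa_{d-1}\int_0^{\varepsilon/2}(sr)^{(d-1)/2}ds$. We conclude that Eq. (5) implies

$$
|S_k^r|-|S_{k+1}^r|\ \ge\ c_d\,(2r)^{\frac{d-1}{2}}\,\varepsilon^{\frac{d+1}{2}},\qquad c_d=\frac{2^{2-d}\kappa_{d-1}}{d+1}. \tag{6}
$$

In particular $c_1=1$ and $c_2=2/3$. The same cap estimate with $\varepsilon=2r$ gives $c_d(2r)^d\le\kappa_dr^d$.

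### B. Bounding the error for every control bound

Take a point $q$ with $U_k(q)<U_\infty(q)$, and choose $U_k(q)<u<u+\varepsilon<U_\infty(q)$ and $2r=u+\varepsilon$. For each $j\le k$ the set $S_j(u)$ contains $q$, so $\gamma(S_j(u))>u+\varepsilon$ by Eq. (3). Hence Eq. (6) applies to each of the first $k$ iterations.

The total volume removed is at most $|Q^r|-\kappa_dr^d$, because the ball around $q$ survives. Letting $u\downarrow U_k(q)$ and $u+\varepsilon\uparrow U_\infty(q)$, we obtain the first result.

**Result 1.** *For every system, every $q\in Q$ and every $k\ge1$, with $U=U_\infty(q)$,*

$$
\boxed{\ \big(U-U_k(q)\big)^{\frac{d+1}{2}}\;U^{\frac{d-1}{2}}\ \le\ \frac{|Q^{U/2}|-\kappa_d(U/2)^d}{c_d\,k}\ } \tag{7}
$$

Since $U-U_k\le U\le\gamma(Q)$, the recursion always converges uniformly, with error $O(k^{-1/d})$. In partial control one usually has $u_*=\inf_QU_\infty>0$, and then the error is $O(k^{-2/(d+1)})$.

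If $Q$ lies in an interval of length $R$, Eq. (7) gives $U_\infty-U_k\le R/k$. Even the constant is optimal. For $Q=[0,R]$ and $F(q)=\{q-R\}$, we have $U_\infty(R)=R$ and $U_k(R)=R-R/k$.

The argument also bounds the certified error. Fix a reference control $a>0$ and put

$$
V=|Q^{a/2}|,\qquad \Lambda=\frac{V}{c_d\,a^d}\ \ge 1 .
$$

If $Q$ lies in a cube of side $R\ge a$, then $\Lambda\le(2R/a)^d/c_d$. Summing Eq. (6) with $2r=a$ shows that, for all $u\ge a$ and $0<\varepsilon\le a$,

$$
\bar E_k(u)\le\varepsilon\qquad\text{when}\qquad k\ge\Lambda\,(a/\varepsilon)^{\frac{d+1}{2}} . \tag{8}
$$

The stopping rule $\gamma(S_k(u))\le u+\varepsilon$ is therefore always met, after a number of iterations that is bounded independently of the map and the grid.

### C. Bounding the error for most control bounds

So far we have allowed the algorithm to remove the whole volume $V$. When the error is already small, much less is left to remove, unless the safe set changes abruptly near $u$. This can happen only for a small set of bounds.

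Keep $r=a/2$, choose $0<\theta\le1$, and define

$$
v(u)=|S_\infty(u)^r|,\qquad t=\frac{2V}{\theta a}.
$$

The function $v$ is nondecreasing, with values in $[0,V]$. Let $X$ be the union of the intervals $(u_1,u_2)$ for which $v(u_2)-v(u_1)>t(u_2-u_1)$.

We estimate $|X|$ as in the Hardy–Littlewood maximal inequality. A compact subset of $X$ is covered by finitely many of these intervals, and a minimal subcover splits into two families of disjoint intervals. Each family has total length at most $V/t$. Hence $|X|\le\theta a$.

Now let $u\ge a$ lie outside $X$, so that $v(u+s)-v(u)\le ts$ for all $s>0$. The remaining volume and the normalized error are

$$
e_k=|S_k(u)^r|-v(u)\ge0,\qquad x_k=\min\big(\bar E_k(u)/a,\,1\big).
$$

For every $s>\bar E_k(u)$ we have $S_k(u)\subset S_\infty(u+s)$, and so $e_k\le t\bar E_k(u)$. Also $e_k\le V\le ta$. Using these bounds, and Eq. (6) with $\varepsilon\uparrow ax_k$, we find

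$$
e_k\le ta\,x_k,\qquad e_{k-1}-e_k\ge c_d\,a^d\,x_k^{\frac{d+1}{2}} . \tag{9}
$$

The sequence $x_k$ is nonincreasing. Summing the second inequality from $m+1$ to $k$ gives

$$
(k-m)\,x_k^{\frac{d+1}{2}}\le\frac{2\Lambda}{\theta}\,x_m .
$$

Thus $x_m\le2^{1-j}$ implies $x_k\le2^{-j}$ once $k-m\ge4\Lambda\theta^{-1}2^{j(d-1)/2}$. Since $\Lambda/\theta\ge1$, the $j$th halving takes at most $5\Lambda\theta^{-1}2^{j(d-1)/2}$ iterations after rounding up. We start from $x_0\le1$ and sum over $1\le j\le\lceil\log_2(a/\varepsilon)\rceil$.

**Result 2.** *For every system, every $a>0$ and every $0<\theta\le1$, there is a set $X$ of measure at most $\theta a$ with the following property. For all $u\ge a$ outside $X$ and all $0<\varepsilon<a$,*

$$
\boxed{\ \bar E_k(u)\le\varepsilon\quad\text{when}\quad k\ge
\begin{cases}
\dfrac{5\Lambda}{\theta}\,\big\lceil\log_2(a/\varepsilon)\big\rceil, & d=1,\\[3mm]
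\dfrac{18\Lambda}{\theta}\,(2a/\varepsilon)^{\frac{d-1}{2}}, & d\ge2 .
\end{cases}\ } \tag{10}
$$

Letting $a$ and $\theta$ tend to zero, we obtain a rate for almost every $u>0$, with constants that depend on $u$. The error decays exponentially if $d=1$, and is $O(k^{-2/(d-1)})$ if $d\ge2$. For planar systems such as the Hénon map, the guaranteed rate improves from $k^{-2/3}$ to $k^{-2}$.

The logarithm in Eq. (10) cannot be removed. For $F(q)=\{2q\}$ on $[-1,1]$ we have $U_\infty(q)=|q|$, and $E_k(u)=(1-u)2^{-k}$ for all $0<u<1$. This example also shows that the stopping rule $U_{k+1}=U_k$ of Ref. [6] may never be met without a grid.

### D. Building maps that attain the bounds

We now show that the polynomial bounds are sharp in the classical setting of partial control. The disturbance will be additive, with $|\xi_n|\le3a$, and $Q$ will be a cube of side $R$. The parameters are

$$
R\ge40a,\qquad 0<\varepsilon\le10^{-4}a/d,\qquad I\in\mathbb N,\quad 1\le I\le a/\varepsilon . \tag{11}
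$$

The plan is to divide $Q$ into boxes of width about $\sqrt\varepsilon$ and height about $\varepsilon$, and to order them. The disturbance can force the trajectory down this order, but the controller can limit the loss to one box per iteration.

By scaling we take $a=1$. We write $q=(x,z)$, with a horizontal part $x\in\mathbb R^{d-1}$ and a height $z$, and set

$$
Q=[-10,R-10]^d,\qquad H=8\varepsilon,\qquad \tau=\sqrt H,\qquad \ell=30\sqrt d\,\tau\le1 .
$$

**The cells.** Take $m=\lceil R/(2\ell)\rceil$ and the $M=m^{d-1}$ centres $\{0,\ell,\dots,(m-1)\ell\}^{d-1}$. Label them $o_0,\dots,o_{M-1}$ so that $|o_s-o_{s-1}|\le2\ell$, with indices modulo $M$. To do so, take a path of neighbouring centres through the whole grid. Follow its odd positions forwards and then its even positions backwards.

Cell $s$ consists of the points $x$ nearest to $o_s$, with ties assigned in any fixed way. Let $w(x)$ be the distance from $x$ to the walls between the cells. The *core* of a cell is its part with $w\ge2\tau$. Every $x$ is within $2\tau\sqrt{d-1}$ of some core, and the core of cell $s$ contains the ball of radius $\ell/4$ around $o_s$.

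Let $\pi$ be the nearest-point projection onto $[0,(m-1)\ell]^{d-1}$. On cell $s$ define

$$
g=(1-\chi)\,\pi+\chi\,o_{s-1},\qquad \chi=\min(1,w/\tau),
$$

$$
\beta=\begin{cases}1,& s=0,\\ \min\big(1,\max(0,2-w/\tau)\big),& s\ge1.\end{cases}
$$

For $d=1$ there is no horizontal part. There is then a single cell, equal to its core, and $\beta=1$.

**The layers.** Put $B=\lfloor R/(2IH)\rfloor\ge R/(4IH)$ and $J=IB$. For $0\le i<I$, the indices $iB\le j<(i+1)B$ form block $i$ and receive the threshold

$$
b_j=1+(I-2-i)\varepsilon .
$$

We also set $b_j=b_0$ for $j<0$, and $b_J=b_{J-1}$. The thresholds are nonincreasing and lie in $[1/2,2]$.

Plateau $j$ is the interval $[jH,jH+H/2]$ for $j<J$, and plateau $J$ is $[JH,\infty)$. Let $\sigma(z)$ equal $jH-b_j$ on plateau $j$ and be linear between plateaus. It is nondecreasing, with slope at most $9/4$. The map is

$$
f_0(x,z)=\big(g(x),\ \sigma(z)-H\beta(x)+3\big). \tag{12}
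$$

It is continuous, because $g=\pi$ and $\beta=1$ on the walls. On cell $s$ we have $|o_{s-1}-\pi|\le(2+\sqrt d)\ell$, while $\chi$ and $\beta$ have slope at most $1/\tau$. Hence $f_0$ has a Lipschitz constant $L$ that depends only on $d$.

The *layer* of a point is the index $j$ of the lowest plateau that contains $z$ or lies above it. Thus $\sigma(z)\le jH-b_j$. A point in layer $j$ and cell $s$ has *rank* $jM+s$.

**Forcing the escape.** Start in layer $j_1$, and allow controls up to $u'=b_{j_1}+H/2\le3$. Let the disturbance always be $(0,-3)$. From a layer $j\le j_1$, the next height is at most

$$
jH-b_j-H\beta(x)+u'\le jH+H/2-H\beta(x).
$$

The layer therefore never increases, and it decreases if $\beta(x)=1$.

If $\beta(x)<1$, then $s\ge1$ and $g(x)=o_{s-1}$. A next point in cell $s-1$ has a lower rank. Reaching any other cell needs a horizontal control of at least $\ell/2$. The vertical control is then at most $u'-\ell^2/(8u')\le u'-H$, and the layer decreases.

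In all cases the rank decreases. Since it is bounded below on $Q$, the trajectory escapes. Consequently

$$
U_\infty\ge b_j+H/2\quad\text{on layer }j . \tag{13}
$$

**Delaying the escape.** Fix block $i$, and put $j_0=iB$ and $b=b_{j_0}$. Call a point *marked* if $x$ is in a core and $z$ is in a plateau.

Consider a marked point of $Q$ with layer $j\ge j_0$ and rank $\rho$. Write $\rho-1=j'M+s'$, with $0\le s'<M$. By Eq. (12), its image is $(o_{s'},\,j'H-b_j+3)$. Since $b_j\le b$, each disturbed image $(\tilde x,\tilde z)$ satisfies

$$
\tilde z\ge j'H-b+|\tilde x-o_{s'}|^2/6 .
$$

The controller moves $\tilde x$ to a nearest core point $x'$. Within the bound $b$, this leaves a vertical control

$$
b_z=\sqrt{b^2-|x'-\tilde x|^2}\ \ge\ b-8(d-1)H\ \ge\ H .
$$

It is used to reach $z'$, the largest multiple of $H$ not exceeding $\tilde z+b_z$. The point $(x',z')$ is marked. All its coordinates lie in $[-4,R/2+8]$, so it belongs to $Q$. There are two cases.

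- If $\tilde x$ is in the core of cell $s'$, then $x'=\tilde x$ and $z'\ge j'H$.
- Otherwise $|\tilde x-o_{s'}|\ge\ell/4$. Since $\ell^2/96\ge8dH$, we get $z'\ge(j'+1)H$.

In both cases the new rank is at least $\min(\rho-1,JM)$. By induction on $k\le K=BM$, every marked point of $Q$ with rank at least $j_0M+k-1$ has $U_k\le b$.

With an additional upward control $H$, the point stays marked and in $Q$, and its layer never decreases. So $U_\infty\le b+H$ at all marked points of $Q$ with layer at least $j_0$.

Let $q_i$ be a marked point of $Q$ with rank $(j_0+B)M-1$, the highest in the block. Together with Eq. (13), we have shown

$$
U_K(q_i)\le b,\qquad b+4\varepsilon\le U_\infty(q_i)\le b+8\varepsilon . \tag{14}
$$

**Making the map expanding.** Let $Z:\mathbb R^d\to\mathbb R^d$ replace each coordinate by its distance to the even integers, and set

$$
f(q)=f_0(q)+(L+2)\,\eta\,Z(q/\eta).
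$$

On each cube of the lattice of side $\eta$, the map $\eta Z(q/\eta)$ is an isometry. There $f$ stretches all distances by at least $2$, while its global Lipschitz constant is at most $2L+2$.

Choose $\eta$ so small that $|f-f_0|\le\varepsilon/2$. The control can absorb this difference, so $U_K$ and $U_\infty$ change by at most $\varepsilon/2$.

By Eq. (14), every $u\in[b+\varepsilon,b+2\varepsilon]$ now satisfies $U_K(q_i)<u$ and $U_\infty(q_i)\ge u+\varepsilon$. As the block varies, these intervals cover $[1,1+I\varepsilon]$. If $I=1$, all thresholds equal $1-\varepsilon$ and Eq. (13) bounds $U_\infty$ on the whole of $Q$. Finally, $K\ge R(R/2\ell)^{d-1}/(4IH)$. Restoring the scale $a$ gives the following.

**Result 3.** *For all parameters as in Eq. (11), there is a piecewise expanding map, with Lipschitz constant depending only on $d$, such that under additive disturbances $|\xi_n|\le3a$ on a cube of side $R$,*

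$$
\boxed{\ E_K(u)\ge\varepsilon\ \text{ for all }u\in[a,a+I\varepsilon],\qquad K\ge\frac{c_d'}{I}\Big(\frac Ra\Big)^d\Big(\frac a\varepsilon\Big)^{\frac{d+1}{2}}\ } \tag{15}
$$

*where $c_d'=(170\sqrt d)^{1-d}/32$. Its minimum control bound $u_*$ is smaller than the disturbance bound. For $I=1$, moreover, $\inf_QU_K<a$ and $a+2\varepsilon\le u_*\le a+8\varepsilon$.*

The choice $I=1$ shows that Eqs. (7) and (8) are sharp up to a factor depending only on $d$. This remains true if only the number $u_*$ is wanted.

For $\varepsilon/a\le\theta\le1/3$, the choice $I=\lceil2\theta a/\varepsilon\rceil$ gives a window of slow convergence too long to be covered by the set $X$. So for $d\ge2$, Eq. (10) is sharp simultaneously in $R/a$, $a/\varepsilon$ and $\theta$.

## III. THE SAFETY FUNCTION AND THE SAFE SETS OF PARTICULAR SYSTEMS

Results 1 and 2 use no property of the dynamics. We now examine what is gained on a grid, and what is gained from expansion.

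### A. Application to one-dimensional grids

Let $Q$ be a uniform grid of $N$ points, with spacing $h$ and length $R$, and let each $F(q)$ be finite. The obvious bound on the number of iterations is $N$, since the sets $S_k(u)$ lose at least one point per iteration until they stabilize.

Take $a\le R$ to be a multiple of $h$. Then $\Lambda=1+R/a$ and $t=2\Lambda/\theta$, and all the volumes $e_k$ are multiples of $h$. For $u\ge a$ outside $X$, Eq. (9) gives $e_{k-1}-e_k\ge e_k/t$. Hence

$$
e_k\le V(1+1/t)^{-k}\le2Nh\,e^{-k/(t+1)},
$$

with strict inequality in the last step for $k\ge1$.

Once this bound is below $h$ we have $e_k=0$, and Eq. (9) then forces $x_{k+1}=0$. Thus $U_\infty\le u$ on $S_{k+1}(u)$. We add the finitely many values of $U_\infty$ to $X$, which makes this inequality strict. Since $t+1\le3\Lambda/\theta$, we obtain exact termination.

**Result 4.** *For every map on such a grid, and for all $u\ge a$ outside a set of measure at most $\theta a$,*

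$$
\boxed{\ S_k(u)=S_\infty(u)\qquad\text{when}\qquad k\ge1+\frac3\theta\Big(1+\frac Ra\Big)\ln(2N)\ } \tag{16}
$$

### B. Application to the tent map and other expanding interval maps

The exceptional set may contain the most interesting bound, $u=u_*$. For expanding interval maps we can dispense with it.

Let $Q$ be an interval of length $R$, divided into $m$ closed intervals $P$. Suppose that $F(q)=[f_-(q),f_+(q)]$, where on each $P$ the functions $f_\pm$ are continuous and stretch distances by at least $\lambda>1$. The slope-3 tent map with uniform disturbance has $m=2$ and $\lambda=3$. With the asymmetric disturbance $\xi_n(4x-3)$ of Ref. [6] and $|\xi_n|\le\xi_0<1/2$, it has $m=3$ and $\lambda=3-4\xi_0$.

Fix $u>0$ and define the decreasing sets

$$
T_0=Q,\qquad W_k=T_k+[-u,u],\qquad T_{k+1}=\{q\in Q:F(q)\subset W_k\}.
$$

By Eq. (4), $S_k(u)\subset T_k$. The set $T_{k+1}$ is the union of the closed intervals $P(C)=\{q\in P:F(q)\subset C\}$, where $C$ runs over the components of $W_k$.

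Call step $k$ *regular* if two conditions hold:

- Each component $C$ of $W_k$ contains exactly one component $C'$ of $W_{k+1}$.
- The interval $P(C')$ is nonempty whenever $P(C)$ is.

Irregular steps correspond to the splitting and vanishing of pieces studied in Ref. [10], and we first count them. The components of all the $W_k$ form a tree under inclusion. Each has length at least $2u$, so no more than $\nu=1+R/(2u)$ of them are pairwise disjoint. The tree therefore consists of at most $2\nu-1$ unbranched chains.

A chain ends at most once, and along it each of the $m$ intervals $P(C)$ vanishes at most once. So there are fewer than $G-1$ irregular steps, where

$$
G=2\nu(m+1)=(m+1)(2+R/u).
$$

At a regular step $j$, let $\delta_j\le R$ be the largest displacement of an endpoint from $C$ to $C'$. Every point of $W_j$ is within $\delta_j$ of $W_{j+1}$. Hence $\gamma(T_{j+1})\le u+\delta_j$.

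By expansion, the endpoints of each nonempty $P(C)$ move by at most $\delta_j/\lambda$. The endpoints of the components of $W_{j+1}$ are endpoints of such intervals, shifted by $u$. Therefore $\delta_{j+1}\le\delta_j/\lambda$ if step $j+1$ is also regular.

Among the first $k\ge2G$ steps there is a run of at least $k/G-1$ consecutive regular steps. At the last of them $\delta_j\le R\lambda^{2-k/G}$, and $S_k(u)\subset T_{j+1}$.

**Result 5.** *For these maps, for every $u>0$ and every $k\ge2G$,*

$$
\boxed{\ E_k(u)\le R\,\lambda^{\,2-k/G}\ } \tag{17}
$$

If $u_*>0$, Result 1 gives $U_k>u_*/2$ everywhere for large $k$. Applying Eq. (17) with $u\downarrow U_k(q)$ then shows that $U_k\to U_\infty$ uniformly at an exponential rate. This does not conflict with Result 3, where the number of branches grows as $\varepsilon\to0$.

### C. Application to an expanding map of the plane

Result 5 has no analogue in the plane, even for a fixed map with finitely many branches. On $Q=[-3,3]\times[0,4]$, put

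$$
\phi=z+\sqrt3\,|x|,\qquad \psi=\sqrt3\,z-|x|,\qquad f=\big(Z_1(\psi),\ Z_2(\phi)-1\big).
$$

Here $Z_1$ is a triangle wave with slopes $\pm1$ and range $[-1,1]$. The function $Z_2(s)$ equals $s$ for $s\le4$, and continues as a triangle wave with slopes $\pm1$ between $3$ and $4$.

The gradients of $\phi$ and $\psi$ are orthogonal and have length $2$. Thus $f$ is continuous, and it is a similarity of ratio $2$ on each of finitely many polygons. We add a disturbance $|\xi_n|\le1$ to the variable $x$.

The disturbance can always bring $x$ to zero, and a control of size $u$ raises $\phi$ by at most $2u$. In this way it forces $\phi_{n+1}\le\phi_n-1+2u$. Since $\phi\ge0$ on $Q$, no bound $u<1/2$ prevents the escape.

For $u\le1/2$, let the controller apply $u(\pm\sqrt3/2,\,1/2)$, with the sign of the disturbed $x$. Whatever the disturbance, the next point is in $Q$ as long as $\phi_n\ge1$, and

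$$
\phi_{n+1}\ge\min(\phi_n,3)-1+2u .
$$

Starting from $\phi_0\ge3$, the bound $1/2$ works forever. The bound $1/2-1/k$ works for $k$ iterations, for any $k\ge2$. Therefore

$$
\boxed{\ u_*=\tfrac12,\qquad u_*-\inf_QU_k\ \ge\ \frac1k\ } \tag{18}
$$

The control is half the size of the disturbance and the map is uniformly expanding, yet the convergence is not exponential.

## IV. CONCLUSIONS

We have proved that the safety function recursion converges uniformly for every map and every bounded disturbance, and we have found its worst-case cost. An accuracy $\varepsilon$ needs on the order of $\varepsilon^{-(d+1)/2}$ iterations. For most control bounds this falls to $\varepsilon^{-(d-1)/2}$, or to $\log(1/\varepsilon)$ in one dimension. The bounds do not deteriorate as the grid is refined, and they come with a stopping rule that certifies a safe set.

In one dimension, the results account for the fast convergence seen in computations. Most safe sets on a grid are exact after $O(\log N)$ iterations for any map, and the convergence is exponential at all control bounds for maps of tent type. In higher dimensions, expansion alone does not give such a guarantee.

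The lower bounds concern the recursion (2), and not other algorithms. They are also worst-case bounds, since the map of Result 3 depends on the requested accuracy. The optimal rate for a fixed smooth map in dimension $d\ge2$ remains open. In particular, our estimates do not predict a count as small as the 13 iterations reported for the Hénon map [6].
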